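\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{main}{Main theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vt}{\mathbin{\bar\otimes}}
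\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}

\title{Reflection positivity for 2d topological phases with anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study 2d phases of quantum spin systems with Haag duality, the split property and finite two-cone index. This class contains all invertible phases, as well as chiral and non-chiral phases with anyons. For every dihedral group $D_N$, we prove that such a phase has a representative which is strictly reflection positive in all $N$ mirrors, and that all its reflection positive representatives lie in a single $D_N$-protected phase. This removes the invertibility assumption from Sopenko's theorem on the canonical angular momentum, and extends its conclusion from rotations to the full dihedral group.
\end{abstract}

\section{Introduction}

The vacuum of a unitary relativistic field theory is reflection positive \cite{OS}: an observable in a half-space, multiplied by its $CRT$ image, has non-negative expectation value. The field theoretic classification of topological phases takes this positivity as an axiom \cite{FH}. A lattice ground state need not have it, so one would like to know whether it can be arranged without leaving the phase, and in how many ways.

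Sopenko answered both questions for invertible phases on $\RR^2$ \cite[Theorem 3.1]{Sop}. Among the $\ZZ/N$-rotation protected phases lying over a given invertible phase, exactly one contains a strictly reflection positive state. He used this to refine the index of \cite{Sop24}, and suggested that the idea should extend to phases with anyons \cite[Remark 4.2]{Sop}. For such phases, reflection positivity has been verified in exactly solvable models \cite{JL} and used as a hypothesis \cite{LZ,NPW}. We know of no earlier general existence or uniqueness result.

We keep the notion of phase of \cite{Sop} and replace invertibility by three conditions on the von Neumann algebras of cones: Haag duality, the split property, and finiteness of the two-cone index. We call such phases \emph{rational}. The conditions are the lattice version of complete rationality \cite{KLM}. They were brought to spin systems, and verified for the toric code, by Naaijkens \cite{Naa1,Naa2}; the index bounds the number of anyon types. Every invertible phase is rational, and every completely rational conformal net gives a rational phase with the same index.

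\begin{main}
Let $N\geq1$, and let the reflections in $D_N$ act anti-linearly. Every rational phase contains a state which is strictly reflection positive in all $N$ mirrors of $D_N$. Any two reflection positive states in the same rational phase are in the same $D_N$-protected phase.
\end{main}

The definitions are in Sections \ref{sec:rational} and \ref{sec:RP}. The second statement concerns the whole action of $D_N$, and not only an angular momentum. In the presence of anyons, a rotation may also permute anyon types or act on them fractionally, and reflection positivity leaves none of this freedom.

\subsection{Canonical purification without an inverse}

The proofs in \cite{Sop} stack a state with its inverse and disentangle the result. Our substitute is the conditional expectation of the two-cone inclusion. It gives a homomorphism which rebuilds a state on a cone after a thinner cone in its middle has been erased. This is a von Neumann algebraic relative of the merging and recovery maps of the entanglement bootstrap \cite{SKK,KKR,KKMR}, but it requires no exact vanishing of correlations.

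With this tool we glue states along cones and show that the canonical purification of a cone is again rational. We then prove that a rational phase is determined by the restriction of a state to any cone (Theorem \ref{thm:cone}), which for invertible states is \cite[Lemma 2.2]{Sop}.

\subsection{Several mirrors}

Anyons cause a second difficulty. Gluing $2N$ reflected copies of a cone does not determine the anyon charge at the apex. Each mirror selects one charge by canonical purification, and we have to show that all mirrors select the same one. We do so variationally, in the spirit of Lieb's solution of the flux phase problem \cite{Lieb}. We find a compact set of states which is stable under purification in every mirror, and an observable whose expectation increases whenever such a purification changes a symmetric state. A symmetric maximizer is then a canonical purification for all mirrors at once.

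For uniqueness, we use Jones projections to delete the sites near the mirrors by a symmetric local operation that keeps positivity. What remains is determined by the middle part of a single cone.

\medskip\noindent{\bf Scope.} We consider only bosonic systems in two dimensions. Rationality is a hypothesis; we do not derive it from a spectral gap. We also do not construct the anyonic version of the index $\theta_N$ of \cite{Sop}.

\subsection{Organization of the paper}

Section \ref{sec:rational} introduces rational phases. Section \ref{sec:gluing} treats gluing and canonical purification. The main theorem is proved in Section \ref{sec:RP}. Appendix \ref{app} contains the facts about positive cones and UHF algebras that we need; it is independent of the rest.

\section{Rational phases of 2d quantum spin systems}\label{sec:rational}

\subsection{Spin systems and phases}\label{ssec:phases}

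A \emph{spin system} is a countable set of sites in $\RR^2\setminus\{0\}$, finitely many in each bounded region, with a matrix algebra at each site. Their tensor product is a UHF algebra $\cA$. All our cones have apex $0$, so we label them by directions: for $X\subset S^1$, the algebra $\cA_X$ is generated by the sites with direction in $X$. An \emph{arc} is a connected subset of $S^1$ such that it and its complement have non-empty interior. We write $X^\eps$ for the open $\eps$-neighborhood of $X$, $XY$ for a disjoint union, and $I\Subset J$ if the closure of $I$ lies in the interior of $J$.

A \emph{gate} on an arc $I$ is an automorphism acting trivially on $\cA_{I^c}$. A \emph{layer} is a finite product of gates on disjoint arcs, and a \emph{circuit} is a finite product of layers. Its \emph{range} is the sum, over the layers, of the largest length of an arc. A pure product state is called \emph{trivial}, and stacking with it is a \emph{trivial extension}.

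\begin{definition}\label{def:phase}
Pure states $\psi_1,\psi_2$ are \emph{in the same phase} if for every $\eps>0$ they have trivial extensions to a common system $\cA$ satisfying $\tilde\psi_1=\tilde\psi_2\,\alpha\Ad_u$, where $\alpha$ is a circuit of range at most $\eps$ and $u\in\cA$ is unitary.
\end{definition}

This is equivalent to \cite[Definition 2.4]{Sop}. Indeed, a circuit of small range can be regrouped into two layers adapted to a given conical cover, and the apex is irrelevant by the proof of \cite[Lemma 2.1]{Sop}. By Kadison transitivity, the existence of $u$ means that the GNS representations of $\tilde\psi_1$ and $\tilde\psi_2\alpha$ are equivalent.

We also count as a gate an isomorphism $\beta\otimes\id:\cA'_I\otimes\cA_{I^c}\to\cA_I\otimes\cA_{I^c}$ between two different systems. It becomes an ordinary gate after trivial extension: exchange $\cA_I$ and $\cA'_I$ using $\beta^{\pm1}$, and turn the leftover pure state into a trivial one by an automorphism \cite{Powers}. In particular, moving sites inside an arc is a gate, and only the directions of the sites matter.

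Representations of spin systems act on separable spaces, and terms defined for representations apply to states through the GNS construction. Given a representation $\pi$, put $\cR(X)=\pi(\cA_X)''$. If $\pi$ is factorial, every $\cR(X)$ is a factor. Two representations \emph{agree on $X$} if their systems coincide over $X$ and their restrictions to $\cA_X$ are quasi-equivalent. Recall that a factorial representation is quasi-equivalent to every non-zero subrepresentation of its multiples.

Disjoint sets $X_1,\dots,X_n$ are \emph{split} if the restriction of $\pi$ to their union is contained in a tensor product of representations of the $\cA_{X_i}$. When the $\cR(X_i)$ are factors, this says that they generate $\cR(X_1)\vt\cdots\vt\cR(X_n)$. A split family stays split if we add a set whose algebra lies in a type I factor commuting with the other algebras.

\subsection{Rational states}

We say that a set $E\subset S^1$ has \emph{index at most $\mu$} if there is a normal conditional expectation $\cE:\cR(E^c)'\to\cR(E)$ with $\cE-\mu^{-1}\id$ completely positive. Index at most $1$ means \emph{Haag duality}, $\cR(E^c)'=\cR(E)$. A \emph{pair} is a union of two arcs with disjoint closures.

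\begin{definition}
A pure state is \emph{rational} if
\begin{itemize}
\item[(R1)] Haag duality holds for a dense set of arcs;
\item[(R2)] the two arcs of any pair are split;
\item[(R3)] for some $\mu<\infty$, a dense set of pairs has index at most $\mu$.
\end{itemize}
\end{definition}

Density refers to the endpoints. The definition is invariant under complex conjugation and under homeomorphisms of $S^1$. Haag duality for \emph{all} cones is not a property of a phase, whereas its approximate version implies duality for almost all cones \cite{AHD}. The next proposition includes the analogous fact for the index.

\begin{prop}\label{prop:invariance}
\begin{itemize}
\item[(a)] Let $E$ be an arc or a pair. In a rational state, the conclusion of (R1) or (R3), respectively, holds for $E^t$ for all but countably many small $t>0$. It also holds for almost every choice of the endpoints of $E$.
\item[(b)] A state in the phase of a rational state is rational.
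\item[(c)] A stack of two pure states is rational if and only if both are. In particular, invertible states are rational.
\end{itemize}
\end{prop}

\begin{proof}
For a fixed $E$, index bounds multiply under stacking. They pass from a stack to one of its factors if we apply a vector state to the other factor. The split property also passes in both directions, and in a trivial state every set satisfies Haag duality. So trivial extensions change nothing, and (c) follows from (a) and (b).

Let $\psi_1$ be in the phase of a rational state $\psi_2$, possibly $\psi_1=\psi_2$. Given $\eps$, after trivial extension we can identify the Hilbert spaces so that $\cR_1(X)\subset\cR_2(X^\eps)$ and $\cR_2(X)\subset\cR_1(X^\eps)$ for all $X$. This gives (R2) for $\psi_1$. Put $\mu=1$ if $E$ is an arc, and choose $F$ of index at most $\mu$ for $\psi_2$ with $E^\eps\subset F\subset E^{2\eps}$. Restrict its expectation to $\cR_1(E^c)'\subset\cR_2(F^c)'$ and evaluate the ancillas in their state. We get a unital completely positive $\cR_1(E)$-bimodule map
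\[
\Phi_\eps:\cR_1(E^c)'\to\cR_1(E^{3\eps})
\]
with $\Phi_\eps-\mu^{-1}\id$ completely positive. Suppose that
\begin{equation}\label{eq:cont}
\textstyle\bigcap_{\eps>0}\cR_1(E^\eps)=\cR_1(E).
\end{equation}
Then a pointwise weak limit point of the $\Phi_\eps$ is an expectation onto $\cR_1(E)$ with the same bound. Its normal part, rescaled to be unital, shows that $E$ has index at most $\mu$.

For a normal functional $f$, the norm of the restriction of $f$ to $\cR_1(E^t)$ is monotone in $t$. Outside a countable set of $t$ it is continuous for a dense sequence of functionals, and hence for all $f$. For such $t$, the two sides of \eqref{eq:cont} for $E^t$ are annihilated by the same functionals, so they coincide. For open $E$ these norms are lower semicontinuous in the endpoints, and Fubini's theorem gives the statement about almost every $E$.
\end{proof}

A choice of endpoints is \emph{generic} if it avoids the exceptional null sets and the directions of sites, for the finitely many states under discussion.

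\begin{example}
Let $\mathcal C$ be a completely rational conformal net \cite{KLM}. For each open dyadic arc $I$, the hyperfinite factor $\mathcal C(I)$ contains a dense universal union of matrix algebras, in the sense of Section \ref{app:UHF}. Let $I_1,I_2$ be the halves of $I$. By strong additivity and Lemma \ref{lma:powers}, the union for $I$ is conjugate in $\mathcal C(I)$ to the tensor product of those for $I_1$ and $I_2$. Starting from two half-circles and conjugating successively, we get unions $A_I=A_{I_1}\otimes A_{I_2}$ such that, at each dyadic level, the family $\{A_I''\}$ is unitarily conjugate to $\{\mathcal C(I)\}$.

Choose matrix algebras $P_I\subset A_I$ with $P_I\subset P_{I_1}\otimes P_{I_2}$, growing fast enough that their products exhaust every $A_I$. Put a site with algebra $P_I'\cap(P_{I_1}\otimes P_{I_2})$ at the midpoint of $I$, and put the two initial $P_I$ at an endpoint of the half-circles. The norm closure of $A_I$ is then $P_I\otimes\cA_I$. So for unions of dyadic arcs the cone algebras are those of $\mathcal C$, up to redistributing one matrix algebra. The vacuum is therefore a rational state, and its index is the two-interval index of $\mathcal C$.
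\end{example}

A pure state is \emph{ample} if, for every arc $I$, the algebra $\cA_I$ is the universal UHF algebra and $\cR(I)$ is properly infinite. Any pure state becomes ample after a trivial extension with sites of every dimension in every arc. Part (a) of the next lemma is the usual consequence of the split property \cite{DL}.

\begin{lemma}\label{lma:basic}
Let $\psi$ be ample and rational, and let $I\Subset J$ be arcs.
\begin{itemize}
\item[(a)] There are isometries $s_1,s_2,\ldots\in\cR(J)$ with $\sum_is_is_i^*=1$ such that the type I factor with matrix units $s_is_j^*$ contains $\cR(I)$.
\item[(b)] An ample rational state that agrees with $\psi$ on $I^c$ is obtained from $\psi$ by a gate on $J$, up to unitary equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
Take a generic arc $K$ with $I\Subset K\Subset J$. We use that quasi-equivalent representations with properly infinite commutants are unitarily equivalent.

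(a) By (R2), the representation of $\cA_I\otimes\cA_{K^c}$ is unitarily equivalent to a tensor product. This gives a type I factor $\cF$ with $\cR(I)\subset\cF\subset\cR(K^c)'=\cR(K)$. Since $\cF'\cap\cR(J)$ is properly infinite, the minimal projections of $\cF$ are equivalent to $1$ in $\cR(J)$.

(b) We may assume that the two representations coincide on $\cA_{K^c}$. The two algebras of $K$ are then weakly dense in the same factor $\cR(K^c)'$. By Lemma \ref{lma:powers}, a unitary of this factor conjugates one onto the other.
\end{proof}

\section{Gluing and canonical purification}\label{sec:gluing}

\subsection{Filling a gap}

Let $\psi$ be ample and rational. A \emph{window} is an arc $V=V_1GV_2$ made of three consecutive arcs with generic endpoints. We call $G$ its \emph{gap}. Put
\[
\cN=\cR(V_1)\vt\cR(V_2)\ \subset\ \hat\cN=\cR(V)\cap\cR(G)'.
\]
By Haag duality for $V$, this is the inclusion in (R3); let $\cE$ be its expectation. For a finite index inclusion of properly infinite factors, Longo's theory \cite{Longo}, \cite[Section 2]{LR} provides a normal unital homomorphism $\gamma:\hat\cN\to\cN$, isometries $v\in\hat\cN$, $w\in\cN$, and a scalar $\lambda\geq\mu^{-1}$ such that, for $x\in\hat\cN$,
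\begin{equation}\label{eq:longo}
vx=\gamma(x)v,\qquad \cE(x)=w^*\gamma(x)w,\qquad \cE(vv^*)=\lambda,\qquad w^*v=\lambda^{1/2}.
\end{equation}
Apply Lemma \ref{lma:basic}(a) to $G\Subset V$, call the type I factor $\cF$, and put $\cS=\cF\cap\cR(G)'$. For any von Neumann algebra $\cM$ containing $\cR(V)$, the map $\kappa(x)=\sum_is_ixs_i^*$ is an isomorphism of $\cM$ onto $\cF'\cap\cM$. It fixes the elements commuting with $\cR(V)$. Define
\[
\Gamma=\gamma\kappa:\cR(V)\to\cN,\qquad t=vs_1\in\cR(V),\qquad\text{so that}\quad tx=\Gamma(x)t .
\]

Let $\cA_X,\cA_Y$ be arbitrary spin systems, which we place to the left and to the right of $V$. If a representation $\sigma$ of $\cA_{XV_1}\otimes\cA_{V_2Y}$ agrees with $\psi$ on $V_1V_2$, it extends normally to $\cN$, and we can define a representation of $\cA_{XVY}$ by
\[
\sigma^\Gamma(a\otimes z)=\sigma(\Gamma(a))\,\sigma(z),\qquad a\in\cA_V,\quad z\in\cA_{XY}.
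\]
This operation \emph{fills the gap}. It respects quasi-equivalence, and it commutes with restriction to smaller $X$ and $Y$.

Now let $\pi$ be a representation of $\cA_{XVY}$ that agrees with $\psi$ on $V$. We write $\pi^\Gamma$ for the result of forgetting $G$ and filling it again. The isometry $t$ shows that
\begin{equation}\label{eq:sub}
\pi\ \text{is a subrepresentation of}\ \pi^\Gamma .
\end{equation}
Put $\cM=\cR(XVY)$, $\cM_1=\cR(XV_1)$ and $\cM_2=\cR(V_2Y)$. We call $\pi$ \emph{regular at $V$} if $XV_1$ and $V_2Y$ are split and
\begin{equation}\label{eq:regular}
\cM_1\cap\cR(X)'=\cR(V_1),\qquad \cM_2\cap\cR(Y)'=\cR(V_2).
\end{equation}
For example, $\psi$ is regular at $V$ on every arc containing $V$, by (R2) and Haag duality for $V_1$ and $V_2$. The endpoints of this arc need not be generic.

\begin{lemma}\label{lma:window}
Suppose $\pi$ is regular at $V$. Then:
\begin{itemize}
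\item[(a)] $\pi$ is factorial and quasi-equivalent to $\pi^\Gamma$.
\item[(b)] $\cM\cap\cR(Y)'=\cR(XV)$ and $\cM\cap\cR(X)'=\cR(VY)$.
\item[(c)] $\cE\otimes\id_{XY}$ extends to a normal expectation $\tilde\cE:\cM\cap\cR(G)'\to\cM_1\vt\cM_2$ with $\tilde\cE-\lambda\,\id$ completely positive.
\item[(d)] The map $\kappa(x)s\mapsto x\otimes s$ is an isomorphism $\cM\cap\cR(G)'\to\cM\vt\cS$. It embeds $\cM_1\vt\cM_2$ in $\cM\vt\cS$ as the range of a faithful normal expectation, and it is the identity on $\cR(XY)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cZ=\cR(XY)$. By \eqref{eq:regular}, the $\cM_i$ are factors. So $\cN\vee\cZ=\cM_1\vt\cM_2$, and the relative commutant of $\cZ$ in this algebra is $\cN$. From $\cM=\cF\vt\kappa(\cM)$ we get
\begin{equation}\label{eq:MG}
\cM\cap\cR(G)'=\cS\vt\kappa(\cM)=\hat\cN\vee\cZ .
\end{equation}

The projection $vv^*$ commutes with $\gamma(\hat\cN)\vee\cZ\subset\cN\vee\cZ$. Hence $a\mapsto v^*av$ is a normal homomorphism of $\gamma(\hat\cN)\vee\cZ$ onto $\hat\cN\vee\cZ$. Its kernel is generated by a central projection $q$. Since $q$ commutes with $\cZ$, it lies in $\cN$, and then $\lambda q=\cE(qvv^*)=0$. So the homomorphism has a normal inverse $\tilde\gamma$, which extends $\gamma\otimes\id$. Put $\tilde\cE=w^*\tilde\gamma(\cdot)w$. By \eqref{eq:longo},
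\[
\tilde\cE(x)-\lambda x=w^*(1-vv^*)\tilde\gamma(x)w
\]
is completely positive. This proves (c), and (d) follows from \eqref{eq:MG}.

The map $\tilde\Gamma=\tilde\gamma\kappa:\cM\to\cM_1\vt\cM_2$ is a normal embedding which fixes $\cZ$ and satisfies $\tilde\Gamma\pi=\pi^\Gamma$ and $x=t^*\tilde\Gamma(x)t$. This gives the quasi-equivalence. If $x\in\cM$ commutes with $\cR(Y)$, then $\tilde\Gamma(x)\in\cM_1\vt\cR(V_2)$ by \eqref{eq:regular}, so $x\in\cR(XV)$. The other half of (b) is symmetric. In the same way $\cM\cap\cZ'=\cR(V)$, so $\cM$ is a factor.
\end{proof}

\subsection{A local criterion for rationality}

\begin{lemma}\label{lma:criterion}
Let $\phi$ be an ample pure state and let $Z\subset S^1$ be finite. Suppose that
\begin{itemize}
\item[(1)] every direction outside $Z$ lies in an open arc $O$ on which $\phi$ agrees with one of finitely many ample rational states, and whose generic subarcs satisfy Haag duality for $\phi$;
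\item[(2)] the points of $Z$ have neighborhoods which form a split family.
\end{itemize}
Then $\phi$ is rational.
\end{lemma}

\begin{proof}
All windows below are taken inside the arcs $O$.

(R2). Let $A,B$ form a pair. Choose finitely many small disjoint windows, including one in each of the two arcs separating $A$ from $B$. Their gaps cut the circle into pieces. We can arrange that each piece either is relatively compact in some $O$, or contains one point of $Z$ and lies in its neighborhood from (2). By (2) and Lemma \ref{lma:basic}(a), the pieces are split. Now fill all gaps except the two distinguished ones. In the resulting representation, $\cA_A$ and $\cA_B$ act through the algebras of two disjoint collections of pieces, so $A$ and $B$ are split. By \eqref{eq:sub} they are split for $\phi$. Together with (1), this shows that $\phi$ is regular at a window on every arc containing it.

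(R1). Given a generic arc $I$, write $I=XV$ with a window at its right end. Let $K$ be a short generic arc adjacent to its left end, and write $K^c=XVY$. By Haag duality for $K$ and Lemma \ref{lma:window}(b),
\[
\cR(I^c)'=\cR(XVY)\cap\cR(Y)'=\cR(I).
\]

(R3). We argue as in \cite[Proposition 5]{KLM}. Let $E=I_1I_2$ be a generic pair, and let $XVY$ be the union of $E$ with one of the arcs between $I_1$ and $I_2$, where $V$ is a window inside the latter arc. By (R1), $\cR(E^c)'=\cM\cap\cR(XVY\setminus E)'$. The expectation $\tilde\cE$ maps this algebra into
\[
\big(\cM_1\cap\cR(XV_1\setminus I_1)'\big)\vt\big(\cM_2\cap\cR(V_2Y\setminus I_2)'\big),
\]
which is $\cR(E)$ by Haag duality for $I_1$ and $I_2$. The bound in Lemma \ref{lma:window}(c) is uniform because (1) involves finitely many states.
\end{proof}

\subsection{Doubles}

We now consider spin systems whose sites are labeled by points of an interval $I$. A representation on $I$ is \emph{rational} if, after identifying $I$ with an arc, it agrees there with an ample rational state. Let $\bar I$ be a reflected copy of $I$ carrying the complex conjugate system. The \emph{double} of a factorial representation on $I$ is the representation $a\otimes\bar b\mapsto aJbJ$ of $\cA_{I\bar I}$ in the standard form $L^2(\cR(I))$. It is irreducible, and it is the GNS representation of the canonical purification of any normal state (Section \ref{app:standard}). We join the ends of $I$ and $\bar I$ to form a circle.

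\begin{lemma}\label{lma:local}
If a representation on $XVY$ is regular at $V$, then on $X\bar XY\bar Y$ its double agrees with the tensor product of the doubles of $XV_1$ and $V_2Y$. In particular, $X\bar X$ and $Y\bar Y$ are split, and the restriction to $X\bar X$ does not depend on $Y$ up to quasi-equivalence.
\end{lemma}

\begin{proof}
By Lemma \ref{lma:window}(d), $L^2(\cM_1)\otimes L^2(\cM_2)$ is contained in $L^2(\cM)\otimes L^2(\cS)$ as a representation of $\cA_{X\bar XY\bar Y}$. The latter is a multiple of the restriction of the double, and is factorial.
\end{proof}

\begin{prop}\label{prop:gluing}
Let $\pi,\pi'$ be rational representations on overlapping open intervals $U,U'\subset\RR$ that agree on $U\cap U'$. We allow $U=U'$.
\begin{itemize}
\item[(a)] There is a representation $\sigma$ on $U\cup U'$ that agrees with $\pi$ on $U$ and with $\pi'$ on $U'$.
\item[(b)] For any such $\sigma$ and any interval $I\Subset U\cup U'$, the restriction to $I$ is factorial, and it is determined by $\pi,\pi'$ up to quasi-equivalence.
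\item[(c)] The double of this restriction is ample and rational.
\end{itemize}
\end{prop}

\begin{proof}
If one interval contains the other, replace both by the larger one. Otherwise let $U$ be the left one.

(a) Write $U\cup U'=XVY$ with a window $V\subset U\cap U'$ generic for both representations, and put $\sigma=(\pi|_{XV_1}\otimes\pi'|_{V_2Y})^\Gamma$. By (R2), $\sigma$ agrees on $U$ with $\pi^\Gamma$, hence with $\pi$ by Lemma \ref{lma:window}(a). The same holds on $U'$.

(b) If the interior of $I$ misses $U\cap U'$, we reduce to the case $U=U'$. So we can write $I=XVY$ with a window $V\Subset I\cap U\cap U'$. By Lemma \ref{lma:basic}(a), applied inside $U$, the algebra $\cR(XV_1)$ lies in a type I factor commuting with $\cR(V_2Y)$. The identities \eqref{eq:regular} are statements inside $\cR(U)$ and $\cR(U')$, so they hold too. Thus $\sigma|_I$ is regular at $V$. By Lemma \ref{lma:window}(a) it is factorial and quasi-equivalent to $(\pi|_{XV_1}\otimes\pi'|_{V_2Y})^\Gamma$.

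(c) Ampleness is clear. We apply Lemma \ref{lma:criterion}, with $Z$ the two ends of $I$. Condition (2) is Lemma \ref{lma:local}. For a generic arc $K\Subset XV$, the commutant of $\cR(K^c)$ in the double is $\cM\cap\cR(I\setminus K)'$. By Lemma \ref{lma:window}(b), this equals $\cR(XV)\cap\cR(XV\setminus K)'$, which is $\cR(K)$ because $\pi$ is rational. The same applies to $VY$ and to the mirror images, so (1) holds.
\end{proof}

By (c), $\sigma$ is rational on every relatively compact subinterval. Induction over a finite cover, shrinking the intervals slightly at each step, gives the following.

\begin{corollary}\label{cor:local}
If a representation on an open interval is rational near each point, then it is rational on every relatively compact subinterval $I$. Two such representations that agree near each point agree on $I$.
\end{corollary}

\subsection{A cone determines the phase}

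\begin{theorem}\label{thm:cone}
Two rational states that agree on an arc are in the same phase.
\end{theorem}

\begin{proof}
We may assume that both states are ample. We first show how to enlarge the arc of agreement. Let ample rational states $\psi,\psi'$ agree on $(a,b)$, let $b<x<a+2\pi$, and let $\delta>0$ be small. Use Proposition \ref{prop:gluing} to glue $\psi$ on $(x+\delta/4-2\pi,\,b)$ to $\psi'$ on $(a,\,x+\delta/4)$. Take the double of $I=(x+\delta/2-2\pi,\,x)$, and place $\bar I$ on the remaining arc $(x,\,x+\delta/2)$. The result is ample and rational. It agrees with $\psi'$ on $(a,x)$ and with $\psi$ outside $[b,x+\delta/2]$. By Lemma \ref{lma:basic}(b), it is obtained from $\psi$ by a gate on $(b-\delta,\,x+\delta)$.

Now choose points $b=x_0<\dots<x_{n+1}=a+2\pi$ with equal spacing less than $\eps$, and take $\delta$ much smaller than the spacing. At step $k=1,\dots,n$, extend the agreement from $(a,x_{k-1})$ to $(a,x_k)$, changing the first state if $k$ is odd and the second if $k$ is even. The gates applied to either state act on disjoint arcs, so they form one layer. At the end the states agree outside $[x_n,x_{n+1}]$, and Lemma \ref{lma:basic}(b) relates them by one more gate. The resulting circuit has range at most $3(\eps+2\delta)$.
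\end{proof}

The next statement extends \cite[Propositions 2.1--2.3]{Sop} to phases with anyons.

\begin{corollary}
Let $\psi$ be rational, and let $f_*\psi$ be obtained by moving the sites with a homeomorphism $f$ of $S^1$. Then $f_*\psi$ is in the phase of $\psi$ if $f$ preserves orientation, and in the phase of $\bar\psi$ otherwise.
\end{corollary}

\begin{proof}
An orientation-preserving homeomorphism is a product of two homeomorphisms, each fixing some arc pointwise, and Theorem \ref{thm:cone} applies to these. The double of a half-circle agrees with $\psi$ on one side and with the reflection of $\bar\psi$ on the other, which gives the second case.
\end{proof}

\section{Reflection positivity and the canonical lift}\label{sec:RP}

\subsection{Dihedral symmetry}

Let $W=D_N$ be generated by the reflections $r_0,r_1$ in the two ends of the \emph{chamber} $C=(0,\pi/N)$. The $N$ mirrors meet $S^1$ in the \emph{walls} $k\pi/N$, $k\in\ZZ/2N$. A \emph{$W$-system} is a spin system with no sites on the mirrors and with an action of $W$ that permutes the sites geometrically, rotations acting linearly and reflections anti-linearly. Thus $\cA=\bigotimes_{g\in W}g(\cA_C)$.

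\begin{definition}
A pure state $\chi$ of a $W$-system is \emph{reflection positive} if, for every mirror, it is the canonical purification of its restriction to one side. It is \emph{strictly} reflection positive if moreover its GNS vector is separating for the von Neumann algebras of these half-planes.
\end{definition}

By \cite{Wor1,Wor2}, the first condition says that, for each reflection $r$, the half-plane satisfies Haag duality and $\chi(a\,r(a))\geq0$ for all $a$ supported in it. Reflection positive states are $W$-invariant, and invariant trivial states are reflection positive.

\begin{definition}
Two $W$-invariant pure states are \emph{in the same $W$-protected phase} if Definition \ref{def:phase} holds with $W$-invariant trivial extensions, with a circuit in each layer of which the gates are permuted by $W$, and with a $W$-invariant unitary $u$.
\end{definition}

\begin{theorem}\label{thm:main}
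Let $N\geq1$.
\begin{itemize}
\item[(a)] Every rational phase contains a strictly reflection positive state of a $D_N$-system.
\item[(b)] Any two reflection positive states in the same rational phase are in the same $D_N$-protected phase.
\end{itemize}
\end{theorem}

We start with two statements about a single representation.

\begin{lemma}\label{lma:kadison}
Let $\pi$ be an irreducible representation of a $W$-system, with $W$ implemented by a representation by unitary and anti-unitary operators. Any two $W$-invariant unit vectors are related by a $W$-invariant unitary of $\cA$.
\end{lemma}

\begin{proof}
The inner product of the vectors is real. Unless they differ by a sign, they are therefore related by $e^k$, where $k$ generates rotations of their real span. By Kadison transitivity, a skew-adjoint $a\in\cA$ acts as $k$ on this span. So does the average $a'$ of $a$ over $W$, and we take $e^{a'}$.
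\end{proof}

Call an irreducible representation of a $W$-system \emph{standard} if, for every reflection $r$, it is equivalent to the double of its restriction to a half-circle bounded by the mirror. By irreducibility, the corresponding positive cone $\cP_r$ is determined up to a phase factor. Part (a) below is a Perron--Frobenius argument \cite{Faris}; the idea of using one here is from \cite{Sop}.

\begin{lemma}\label{lma:PF}
Let $\pi$ be standard.
\begin{itemize}
\item[(a)] If a non-zero positive compact operator $\rho$ preserves all the cones $\cP_r$, then $\pi$ has a strictly reflection positive vector state.
\item[(b)] Any two reflection positive vector states of $\pi$ are related by a $W$-invariant unitary of $\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $T$ from Lemma \ref{lma:T} for a dense sequence in $\cA_C$. For non-zero $\xi,\eta\in\cP_r$, the functional $\langle\xi,\pi(\cdot)\eta\rangle$ is non-negative on all $a\,r(a)$, and it is non-zero by irreducibility. Hence
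\begin{equation}\label{eq:improving}
\langle\xi,\pi(T)\eta\rangle>0 .
\end{equation}

(a) The operator $\rho$ cannot annihilate a strictly positive vector $\zeta$, since otherwise $\rho\cP_r\perp\zeta$ and $\rho=0$. So $A=\pi(T)\rho\,\pi(T)^*$ also satisfies \eqref{eq:improving}. Fix $r$. The top eigenspace of $A$ is spanned by vectors $\xi_+-\xi_-$ with orthogonal $\xi_\pm\in\cP_r$. Comparing the expectation of $A$ in such a vector with that in $\xi_++\xi_-$ gives $\langle\xi_+,A\xi_-\rangle\leq0$. Thus one of $\xi_\pm$ vanishes and the other is strictly positive. Two such vectors are never orthogonal, so the top eigenspace is a line. For every $r$, this line contains a strictly positive vector of $\cP_r$.

(b) Let $\Omega_1,\Omega_2$ be the vectors, and normalize the cones so that $\Omega_1\in\cP_r$ for all $r$. There are phase factors $c_r$ with $c_r\Omega_2\in\cP_r$. By \eqref{eq:improving}, $c_r\langle\Omega_1,\pi(T)\Omega_2\rangle>0$, so $c_r=c$ does not depend on $r$. Thus $c\,\Omega_2$ is invariant under the representation of $W$ that fixes $\Omega_1$, and Lemma \ref{lma:kadison} applies.
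\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\psi$ be an ample state in the phase. Write $C=XVY$ with a window $V\Subset C$. Lemma \ref{lma:window}(d) gives
\[
\cB=\cR(C)\vt\cS\ \supset\ \cM_1\vt\cM_2,\qquad \cA_X\subset\cM_1,\quad\cA_Y\subset\cM_2,
\]
and a normal expectation $\tilde\cE$ onto the subalgebra. Choose normal states $\varphi_i$ on $\cM_i$, with canonical purifications $\hat\varphi_i$, and put $\varphi=(\varphi_1\otimes\varphi_2)\tilde\cE$. Let $\cB^W$ be the maximal tensor product of copies $g(\cB)$, $g\in W$, conjugated when $g$ is a reflection. Let $\Sigma$ be the set of states $\omega$ on $\cB^W$ such that, for all $g\in W$,
\begin{align*}
\omega\big(g(b)\big)&=\varphi(b), && b=b^*\in\cB,\\
\omega\big(g(x\,r_0(x))\big)&=\hat\varphi_1(x\otimes\bar x), && x\in\cM_1,\\
\omega\big(g(y\,r_1(y))\big)&=\hat\varphi_2(y\otimes\bar y), && y\in\cM_2.
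\end{align*}
By polarization, the last two conditions prescribe the state on the two copies of $\cM_i$ adjacent to each wall. The set $\Sigma$ is convex, weak$^*$ compact and $W$-invariant. It is non-empty: take the product over the walls of the states $\hat\varphi_i$, and compose it with $\tilde\cE$ in each chamber.

\emph{Step 1: a state that is a canonical purification for all mirrors.} Take $T$ from Lemma \ref{lma:T} for a weakly dense sequence in the unit ball of $\cB$, and let $\omega\in\Sigma$ maximize $\operatorname{Re}\omega(T)$. By averaging, we may assume that $\omega$ is $W$-invariant. For a reflection $r$, let $\omega_r$ be the canonical purification of the restriction of $\omega$ to one side of the mirror. By Lemma \ref{lma:max},
\begin{equation}\label{eq:increase}
\omega_r(a\,r(a))\geq\omega(a\,r(a))
\end{equation}
for all $a$ on that side.

We claim that $\omega_r\in\Sigma$. It coincides with $\omega$ on both sides, so only the two walls on the mirror need checking. At such a wall, \eqref{eq:increase} bounds $\omega_r$ below by the prescribed value. Lemma \ref{lma:max}, applied to the restriction of $\omega_r$ to the two copies of $\cM_i$, bounds it above by the same value. This proves the claim.

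Therefore $\operatorname{Re}(\omega_r-\omega)(T)\leq0$. By \eqref{eq:increase} and Lemma \ref{lma:T}, $\omega_r-\omega$ vanishes on products of elements of the chosen sequence. Both states are normal in each tensor factor separately, because their marginals are normal. Hence $\omega=\omega_r$ for every $r$.

\emph{Step 2: removing the factors $\cS$.} Consider the $W$-system $\cA^W=\bigotimes_gg(\cA_C)$ in the GNS representation of $\omega$. Together with the copies of $\cS$, which commute with it, it generates the von Neumann algebra of $\cB^W$. So on any set of sites this representation is quasi-equivalent to the GNS representation of the restricted state. It therefore agrees with $\psi$ on $C$, with the double of $XV_1$ on $X\cup r_0X$, and with the double of $V_2Y$ on $Y\cup r_1Y$. By Proposition \ref{prop:gluing}(c) and symmetry it is rational near each direction, and by Corollary \ref{cor:local} it is rational on every arc.

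Fix $r$. Let $\cR_r$ and $\cS_r$ be the von Neumann algebras generated by the sites and by the copies of $\cS$ on one side of the mirror. By Lemma \ref{lma:basic}(a), the factor $\cR_r$ lies in a type I factor commuting with $\cS_r$. So the algebra of this side is $\cR_r\vt\cS_r$. Since $\omega=\omega_r$, the state $\omega$ is given by a vector $\Xi$ in the positive cone of $L^2(\cR_r)\otimes L^2(\cS_r)$. Its restriction to $\cA^W$ is given by the reduced density matrix $\rho_r$ of $\Xi$ in the double $L^2(\cR_r)$.

For $\xi$ in the cone of $\cR_r$, self-duality shows that the contraction $\Xi_\xi=(\langle\xi|\otimes1)\Xi$ is in the cone of $\cS_r$. Hence $\langle\xi,\rho_r\eta\rangle=\langle\Xi_\eta,\Xi_\xi\rangle\geq0$ for $\xi,\eta$ in the cone, that is, $\rho_r$ preserves the cone.

\emph{Step 3.} The doubles $L^2(\cR_r)$ are irreducible, and the same state $\omega|_{\cA^W}$ is normal in all of them. So they are all equivalent, and the equivalences identify the $\rho_r$. This gives a standard representation with a density matrix preserving all the cones. By Lemma \ref{lma:PF}(a), it has a strictly reflection positive vector state. This state is rational by Proposition \ref{prop:gluing}(c) and agrees with $\psi$ on $C$. By Theorem \ref{thm:cone}, it is in the phase of $\psi$.
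\end{proof}

\subsection{Uniqueness}

Let $\chi$ be ample, rational and reflection positive, and let $\delta$ be small compared to $\pi/N$. For $k=0,1$, choose a window $V^k\Subset C$ whose closure is at distance less than $\delta$ from the wall $k$. Let $C^-$ be the part of $C$ between the two gaps, and let $\cA^-=\cA_{WC^-}$. We regard $\cA^-$ as a system on the circle obtained by closing up the empty arcs around the walls.

\begin{lemma}\label{lma:shrink}
There is a reflection positive state $\chi^-$ of $\cA^-$ with the following properties.
\begin{itemize}
\item[(a)] Near each point, $\chi^-$ agrees with the pullback of the double of $\chi|_{C^-}$ under the $N$-fold covering of the circle.
\item[(b)] After invariant trivial extensions, $\chi^-$ and $\chi$ are related by a $W$-symmetric layer of range at most $2\delta$ and a $W$-invariant unitary.
\end{itemize}
\end{lemma}

\begin{proof}
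Let $(\pi,\cH,\Omega)$ be the GNS triple of $\chi$. By Lemma \ref{lma:PF}, with $\rho$ the projection onto $\Omega$, we may assume that $\chi$ is strictly reflection positive.

\emph{One wall.} Let $H=(0,\pi)$, so that $\cH=L^2(\cR(H))$, and let $H_0$ be the part of $H$ beyond the gap of $V^0$. Apply Lemma \ref{lma:window}(d) to $H$, and compose the expectation with a faithful normal state on $\cM_1$. We get a normal embedding
\[
\iota_0:\cR(H_0)\to\cR(H)\vt\cS_0
\]
and a faithful normal expectation $E_0$ onto its image. Let $U_0\supset V^0$ be an arc of length less than $2\delta$, symmetric about the wall $0$. By the formulas in Lemma \ref{lma:window}, $\iota_0$ is the identity on $\cR(H\setminus U_0)$, and $E_0$ restricts to an expectation of $\cR(H\cap U_0)\vt\cS_0$ onto $\iota_0(\cR(H_0\cap U_0))$.

Put $\cK_0=L^2(\cS_0)$, and let $e_0$ be the Jones projection of $E_0$ on $\cH\otimes\cK_0$. Extend $\iota_0$ to the mirror image of $H_0$ by conjugating with $J$. The range of $e_0$ is then the double of $H_0$, which is rational by Proposition \ref{prop:gluing}(c). By Proposition \ref{prop:invariance}(a), we can choose $U_0$ so that it satisfies Haag duality both for $\chi$ and for this double. Since $e_0$ commutes with $\cA_{U_0^c}$, we obtain
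\begin{equation}\label{eq:corner}
e_0\in\cQ_0:=\cR(U_0)\vt B(\cK_0),\qquad e_0\cQ_0e_0=\iota_0(\cA^-_{U_0})''e_0 .
\end{equation}
Fix a strictly positive unit vector $\xi_0\in\cK_0$.

\emph{All walls.} Do the same at the wall $1$, and transport both constructions by rotations. We get $U_k,\cS_k,\cK_k,\cQ_k,\iota_k,e_k,\xi_k$ for all $k\in\ZZ/2N$. The group $W$ acts on $\cH\otimes\bigotimes_k\cK_k$, with reflections permuting the $\cK_k$ and applying $J$ to each. It permutes the commuting projections $e_k$. On the range of $\prod_ke_k$, define a representation $\pi^-$ of $\cA^-$ by $\iota_k$ on $U_k$ and by $\pi$ elsewhere. Consider the $W$-invariant vector
\[
\Omega^-=\Big(\prod_ke_k\Big)\Big(\Omega\otimes\bigotimes_k\xi_k\Big).
\]

We claim that $\pi^-$ is standard and that $\Omega^-$ is a non-zero vector in all its cones. The argument is the same for every mirror, so take the one bounding $H$. By symmetry, $e_N$ is the Jones projection of an expectation $E_N$ constructed in the same way at the other end of $H$. Regard $E_0,E_N$ as expectations on $\cR(H)\vt\cS_0\vt\cS_N$. For
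\[
a\in\cR(H\cap U_0)\vt\cS_0,\qquad b\in\cR(H\setminus U_0U_N),\qquad c\in\cR(H\cap U_N)\vt\cS_N,
\]
both $E_0E_N$ and $E_NE_0$ send $abc$ to $E_0(a)\,b\,E_N(c)$. So they coincide, and they are an expectation onto the algebra $\cM$ generated by $\iota_0(\cA^-_{H\cap U_0})$, $\cR(H\setminus U_0U_N)$ and $\iota_N(\cA^-_{H\cap U_N})$. This algebra is generated by commuting factors, and it is a factor: an element of its center commutes with $\iota_0(\cR(H_0))$ restricted to any arc ending before $U_N$, and, by Lemma \ref{lma:window}(d) applied at the two ends in turn, $\cM$ is isomorphic to the algebra of the arc between the two gaps. The range of $e_0e_N$ is $L^2(\cM)$, and $\zeta=e_0e_N(\Omega\otimes\xi_0\otimes\xi_N)$ is strictly positive in it.

Put $\cK=\cK_1\otimes\dots\otimes\cK_{N-1}$, $\xi=\xi_1\otimes\dots\otimes\xi_{N-1}$ and $p=e_1\cdots e_{N-1}$. The projection $p$ belongs to $\cM\vt B(\cK)$, whose standard form is $L^2(\cM)\otimes\cK\otimes\bar\cK$, and the product of the remaining $e_k$ is $JpJ$. By \eqref{eq:corner}, the corner of $\cM\vt B(\cK)$ cut by $p$ is generated by $\cA^-_H$. So $\pi^-$ is the double of its restriction to $H$, and $\Omega^-=pJpJ(\zeta\otimes\xi\otimes\bar\xi)$ lies in the cone. Moreover,
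\[
\|\Omega^-\|^2=\langle\zeta,bJbJ\zeta\rangle,\qquad b=\prod_{k=1}^{N-1}\langle\xi_k|e_k|\xi_k\rangle .
\]
The $k$-th term of $b$ is an element of $\cR(U_k)$, and it is non-zero because $e_k(\Omega\otimes\xi_k)$ is strictly positive. A product of non-zero elements of commuting factors is non-zero. Hence $b\neq0$ and $\Omega^-\neq0$. We let $\chi^-$ be the state defined by $\Omega^-$.

(a) On the union of $C^-\setminus U_1$ and its image under $r_0$, the representation $\pi^-$ is contained in a multiple of the double of $H_0$. By Lemma \ref{lma:local}, with a window in $C^-\cap U_1$, it agrees there with the double of $C^-$. The same holds at the other walls, and the interiors of these arcs cover the circle.

(b) Stack both states with an ample invariant trivial state, and stack $\chi^-$ also with an invariant trivial state on the deleted sites. They now live on the same system. In both cases, the ancillas in $U_0$ act on an infinite-dimensional separable space with a conjugation, and we identify these two spaces with one space $\ell$. The elements of $\cQ_0\vt B(\ell)$ fixed by $r_0$ form a real factor. In it, the projections $e_0\otimes1_\ell$ and $|\xi_0\rangle\langle\xi_0|\otimes1_\ell$ are infinite, hence equivalent through a partial isometry $y_0$.

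By \eqref{eq:corner}, the two representations of the algebra of $U_0$ generate the corners cut by these two projections. The $r_0$-fixed local elements of this algebra form a universal union of real matrix algebras, since the fixed part of $M_n\otimes\overline{M_n}$ is $M_{n^2}(\RR)$. By Lemma \ref{lma:powers} over $\RR$, we can choose $y_0$ to conjugate one image onto the other. It then defines a gate $\beta_0$ on $U_0$ commuting with $r_0$.

Do the same at the wall $1$ and transport by rotations. The $y_k$ commute and are permuted by $W$. Their product is a $W$-equivariant unitary equivalence between the extension of $\pi^-$ and the extension of $\pi$ composed with $\prod_k\beta_k$. Lemma \ref{lma:kadison} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\chi_1,\chi_2$ be the two states. They are rational by Proposition \ref{prop:invariance}, and we may assume that they are ample. Fix a small $\eps$, and let $C_n$ be the set of points of $C$ at distance more than $n\eps$ from the walls.

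Choose trivial extensions and a circuit $\alpha$ of range at most $\eps$ such that $\tilde\chi_2\alpha$ is unitarily equivalent to $\tilde\chi_1$. Let $\alpha_C$ consist of the gates in the light cone of $C_{11}$. It is supported in $C_{10}$, and $\alpha_C^{-1}\alpha$ is a gate on the complement of $C_{11}$. So $\tilde\chi_2\alpha_C$ agrees with $\tilde\chi_1$ on $C_{11}$, and it satisfies Haag duality for generic subarcs of $C_{11}$. The ancillas outside $C$ are decoupled in both of these states. We replace them by the $W$-translates of the ancillas in $C$, and denote the resulting invariant extensions again by $\chi_1,\chi_2$. Put
\[
\chi_3=\chi_2\prod_{g\in W}g\,\alpha_C\,g^{-1}.
\]
For each reflection $r$, this automorphism has the form $\beta\cdot r\beta r$ with $\beta$ supported on one side of the mirror. Hence $\chi_3$ is reflection positive.

The state $\chi_3$ agrees with $\chi_1$ on each $gC_{11}$ and with $\chi_2$ outside $WC_{10}$. Generic subarcs of these regions satisfy Haag duality, because gates outside an arc do not affect duality for it. There remain $4N$ arcs of length $\eps$. Their $2\eps$-neighborhoods are split, because their $3\eps$-neighborhoods are split for $\chi_2$ by Lemma \ref{lma:basic}(a). Move the sites by a $W$-equivariant monotone map of $S^1$ which collapses each of these arcs to a point, is injective elsewhere, and is the identity outside their $2\eps$-neighborhoods. This is a symmetric layer of range $5\eps$, and it preserves reflection positivity. By Lemma \ref{lma:criterion}, the resulting state $\chi_4$ is rational. It agrees with $\chi_1$ on $C_{13}$.

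Apply Lemma \ref{lma:shrink} to $\chi_1$ and $\chi_4$, with $\delta=15\eps$ and the same two windows in $C_{13}\setminus C_{14}$. The two states agree on $C^-$, so $\chi_1^-$ and $\chi_4^-$ agree near each point. They are rational near each point by Proposition \ref{prop:gluing}(c), so they agree on a half-circle by Corollary \ref{cor:local}. Both representations are doubles of this half-circle, and hence they are unitarily equivalent. By Lemma \ref{lma:PF}(b), $\chi_1^-$ and $\chi_4^-$ are related by a $W$-invariant unitary. Altogether, invariant trivial extensions of $\chi_1$ and $\chi_2$ are related by a symmetric circuit of range at most $66\eps$ and an invariant unitary.
\end{proof}

\subsection{The canonical lift}

Reflection positivity is preserved by stacking and by passing to a dihedral subgroup. Theorem \ref{thm:main} therefore gives the following.

\begin{corollary}
The forgetful map from $D_N$-protected rational phases to rational phases has a unique section whose values contain reflection positive states. This section is a homomorphism for stacking, and it is compatible with restriction to $D_M\subset D_N$.
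\end{corollary}

\begin{remark}
If we restrict to invertible phases and forget the reflections, we recover the lift of \cite[Theorem 3.1]{Sop}. For even $N$ there are two conjugacy classes of mirrors. The definition in \cite{Sop} asks for positivity in one of them, whereas ours asks for both, in the existence and in the uniqueness statement.
\end{remark}

\begin{remark}
Some hypothesis on the phase is necessary. Consider a product of infinitely many Bell pairs shared between two rays that are not opposite. These are the only two directions without split neighborhoods, and this property depends only on the phase. So for $N\geq2$ the phase has no rotation invariant representative at all.
\end{remark}

\appendix

\section{Positive cones and UHF algebras}\label{app}

\subsection{Canonical purification}\label{app:standard}

We use the following properties of the standard form $(\cM,L^2(\cM),J,\cP)$ of a von Neumann algebra \cite{Haagerup,Takesaki}.
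\begin{itemize}
\item The cone $\cP$ is self-dual and is preserved by $xJxJ$, $x\in\cM$. Every $J$-invariant vector is a difference of two orthogonal vectors of $\cP$. Every normal state is given by a unique vector of $\cP$.
\item A vector $\zeta\in\cP$ is separating if and only if its inner product with every non-zero vector of $\cP$ is positive. We then call it \emph{strictly positive}. In this case $\langle\zeta,xJxJ\zeta\rangle>0$ for $x\neq0$.
\item $L^2(\cM_1\vt\cM_2)=L^2(\cM_1)\otimes L^2(\cM_2)$, and products of (strictly) positive vectors are (strictly) positive.
\item For a projection $p\in\cM$, the standard form of $p\cM p$ is the range of $pJpJ$, with cone $pJpJ\cP$.
\item A faithful normal expectation $E:\cM\to\cN$ identifies $L^2(\cN)$ with an $\cN$-subbimodule of $L^2(\cM)$, compatibly with $J$ and with the cones. The \emph{Jones projection} $e$ onto this subspace satisfies $ex\xi=E(x)\xi$, where $\xi\in\cP$ represents any faithful $E$-invariant state. By self-duality, $e$ maps (strictly) positive vectors to (strictly) positive vectors of $L^2(\cN)$.
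\end{itemize}

Let $\varphi$ be a state on a unital $C^*$-algebra $\cB$, let $\cM=\pi_\varphi(\cB)''$, and let $\xi\in\cP$ represent $\varphi$. The \emph{canonical purification} of $\varphi$ is the state
\[
\hat\varphi(x\otimes\bar y)=\langle\xi,xJyJ\xi\rangle
\]
on $\cB\otimes_{\max}\bar\cB$. It is pure when $\cM$ is a factor. The next lemma is a form of the maximality of self-polar forms \cite{Wor3}.

\begin{lemma}\label{lma:max}
Let $\omega$ be a state on $\cB\otimes_{\max}\bar\cB$ with marginal $\varphi$ on $\cB$, such that $\omega(y\otimes\bar x)=\overline{\omega(x\otimes\bar y)}$. Then $\omega(x\otimes\bar x)\leq\hat\varphi(x\otimes\bar x)$ for all $x\in\cB$.
\end{lemma}

\begin{proof}
In the GNS representation of $\omega$, the two tensor factors generate copies of $\cM$ and $\bar\cM$, so we may take $x,y\in\cM$. The form $s(x,y)=\hat\varphi(x\otimes\bar y)$ is positive semi-definite. For $x\geq0$, the functional $\omega(x\otimes\,\cdot\,)$ is positive and dominated by $\|x\|\bar\varphi$. Let $p$ be the support of $\varphi$. The Radon--Nikodym theorem for commutants gives a unique $\Psi(x)\in p\cM p$ with $\omega(x\otimes\bar y)=s(\Psi(x),y)$. The map $\Psi$ extends to a positive linear contraction of $\cM$, and it is symmetric for $s$. Repeated use of the Cauchy--Schwarz inequality gives, for $n$ a power of $2$,
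\[
s(\Psi x,\Psi x)\leq s(x,x)^{1-1/n}\,s(\Psi^nx,\Psi^nx)^{1/n}\leq s(x,x)^{1-1/n}\|x\|^{2/n}.
\]
So $\Psi$ is a contraction for $s$, and $s(\Psi x,x)\leq s(x,x)$.
\end{proof}

\subsection{An observable that is strictly positive for all mirrors}

Such an observable is built in \cite[Appendix A]{Sop} from the Ising chain. We use a long-range classical ferromagnet, in the manner of \cite{FILS}.

\begin{lemma}\label{lma:T}
Let $x_1,x_2,\ldots$ be elements of a unital $C^*$-algebra $\cB$, and let $\cB^W=\bigotimes_{g\in W}g(\cB)$ be the maximal tensor product. There is a $W$-invariant $T\in\cB^W$ with the following property. Let $r$ be a reflection, and let $h$ be a bounded functional with $h(a\,r(a))\geq0$ for all $a$ on one side of the mirror. Then $h(T)\geq0$, and equality implies that $h$ vanishes on all products $\prod_gg(x_{n_g})$.
\end{lemma}

\begin{proof}
Fix a point $z\in\RR^2$ with direction in $C$. For $n\in\{1,\dots,d\}^W$, put
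\[
f(n)=\exp\sum_{\{g,g'\}}\frac{n_gn_{g'}}{|gz-g'z|^2},\qquad T_d=\sum_nf(n)\prod_gg(x_{n_g}),
\]
where the first sum is over unordered pairs of distinct elements. Let $T=\sum_d\eps_dT_d$, with $\eps_d>0$ small enough for norm convergence. It is $W$-invariant.

Take the mirror of $r$ to be the real axis in $\mathbb C$, and let $z_1,\dots,z_N$ be the points of $Wz$ above it. Write $n=(m,m')$, where $m_i$ and $m'_i$ are the values at $z_i$ and $\bar z_i$. Then
\[
f(n)=F(m)F(m')\exp\sum_{i,j}m_iK_{ij}m'_j,\qquad K_{ij}=|z_i-\bar z_j|^{-2},\qquad F>0 .
\]
The Gram matrix of the functions $e^{\mathrm itz_j}$ in $L^2(0,\infty)$ is positive definite, and $K$ is its entrywise product with its complex conjugate. So $K$ is positive definite. The matrix $f(m,m')$ is then the Gram matrix of multiples of distinct exponential vectors in a Fock space, and it is positive definite too.

We have $T_d=\sum f(m,m')\,a_m\,r(a_{m'})$, where $a_m$ is the product over the upper chambers. The matrix $h(a_m\,r(a_{m'}))$ is positive semi-definite. Hence $h(T_d)\geq0$, with equality only if this matrix vanishes.
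\end{proof}

\subsection{Dense UHF subalgebras}\label{app:UHF}

Let $\mathbb F=\RR$ or $\mathbb C$. A \emph{universal union} is an increasing union of unital matrix algebras $M_{n_k}(\mathbb F)$ such that every positive integer divides some $n_k$. Over $\mathbb C$, the next lemma is due to Powers \cite{Powers}. We include the argument because we also need it over $\RR$. Comparison of projections and Kaplansky's theorem hold for real von Neumann algebras \cite{Li}.

\begin{lemma}\label{lma:powers}
Let $\cM$ be a properly infinite factor over $\mathbb F$ with separable predual. Any two weakly dense unital universal unions $A,B\subset\cM$ are conjugate by a unitary of $\cM$.
\end{lemma}

\begin{proof}
Let $P\subset\cM$ be a unital matrix algebra. There is a unital copy of $P$ in $B$. The minimal projections of both copies are infinite in $\cM$, hence equivalent, so $u_0Pu_0^*\subset B$ for some unitary $u_0$. By Kaplansky's theorem, $u_0$ is a strong$^*$ limit of contractions in $B$. Taking their polar decompositions in matrix algebras, we see that it is a strong limit of unitaries $u_i\in B$. Thus the unitaries $u_i^*u_0$ tend to $1$ and conjugate $P$ into $B$.

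If $P\subset A\cap B$ is a unital matrix algebra, its relative commutants in $A$, $B$ and $\cM$ satisfy the hypotheses again. So, by conjugating $B$ with a unitary that is close to $1$ and commutes with $P$, we can make $A\cap B$ contain any given matrix subalgebra of $A$ containing $P$. The same holds with $A$ and $B$ exchanged. Alternate these two steps along exhausting sequences of $A$ and $B$, taking the unitaries so close to $1$ that their two products converge strongly$^*$ to unitaries $u$ and $u'$. Each common matrix algebra is fixed by all later steps, so the union of these algebras equals both $uAu^*$ and $u'Bu'^*$.
\end{proof}

\end{document}
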